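\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[total={17cm,22cm},top=2.5cm,left=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sk}{\mathcal{S}_k}
\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[Smooth insertion and boundary values]{Smooth insertion and approximation of Lipschitz functions with fixed boundary values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_0$ be a $K$-Lipschitz function on the closure of an open subset $\Omega$ of a Banach space, whose Lipschitz constant on $\partial\Omega$ is less than $K$. Deville and Mudarra proved, under a smoothness assumption on the space, that $u_0$ is a uniform limit of $K$-Lipschitz functions which are of class $C^k$ on $\Omega$ and equal to $u_0$ on $\partial\Omega$. We give a short proof, under a weaker assumption on the space. It rests on the observation that between any two $1$-Lipschitz functions $a\leq b$ lies a third one which is smooth wherever $a<b$. This function is obtained by repeated smooth truncation, without partitions of unity or estimates of local Lipschitz constants.
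\end{abstract}

\maketitle

\section{Introduction and main results}

In what follows, $(X,\|\cdot\|)$ is a real Banach space with dual norm $\|\cdot\|_*$, its closed balls are written $B(x,r)$, and $k\in\N\cup\{\infty\}$. The symbol $\lip(f,E)$ stands for the Lipschitz constant of a real function $f$ on a set $E$, with $\lip(f,\emptyset)=0$. We write $\Sk$ for the set of all $1$-Lipschitz functions $X\to\R$ of class $C^k$.

\medskip

Our subject is a question of R. Deville and C. Mudarra \cite[Problem 1.1]{DM}.

\begin{problem}\label{problem}
Suppose that $\Omega\subset X$ is open and $u_0:\overline\Omega\to\R$ is Lipschitz. Can $u_0$ be uniformly approximated by functions of class $C^k(\Omega)$ without changing its values on $\partial\Omega$ and without increasing its Lipschitz constant?
\end{problem}

If an arbitrarily small increase of the constant is tolerated, one can appeal to the fine approximation theorems of \cite{CR} in $\R^d$ and of \cite{AFLR} in separable Hilbert spaces. If there are no boundary values to respect, the constant can be kept exactly by mollification in $\R^d$, by the sup-inf convolutions of \cite{LL} in Hilbert spaces, and by the method of \cite{HJ} in $c_0(\Gamma)$; see \cite[Theorem 8.1]{Wang} for a recent real analytic result of this kind. The difficulty is to meet both requirements together. Deville and Mudarra showed that this is impossible in general, but that it can be done in all these spaces when $\lip(u_0,\partial\Omega)<\lip(u_0,\overline\Omega)$.

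\medskip

The purpose of this note is to give a simpler proof of their theorem. All that we ask of $X$ is the following property.
\begin{equation}\tag{$P_k$}\label{P}
\begin{gathered}
\text{For every $1$-Lipschitz $f:X\to\R$, every bounded $B\subset X$ and every $\delta>0$,}\\
\text{there is $g\in\Sk$ with $|f-g|\leq\delta$ on $B$.}
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Assume that $X$ has property \eqref{P}. Let $\Omega\subset X$ be open, let $u_0:\overline\Omega\to\R$ be $K$-Lipschitz with $\lip(u_0,\partial\Omega)<K$, and let $\varepsilon>0$. Then some $K$-Lipschitz function $v:X\to\R$ is of class $C^k$ on $\Omega$ and satisfies
$$
v=u_0\quad\text{on }\partial\Omega,\qquad |v-u_0|\leq\varepsilon\quad\text{on }\overline\Omega.
$$
\end{theorem}

The case $\Omega=X$ shows that \eqref{P} is also necessary for this conclusion. It is easily verified in each of the settings of \cite{DM}.

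\begin{proposition}\label{spaces}
Property \eqref{P} holds in the following cases.
\begin{enumerate}
\item $X$ satisfies the assumption of \cite[Theorem 1.4]{DM}: to each Lipschitz $f:X\to\R$ and each $\eta>0$ there corresponds $g\in C^k(X)$ with $|f-g|\leq\eta$ and $\lip(g,B(x,r))\leq\lip(f,B(x,r+\eta))+\eta$ for all $x\in X$ and $r>0$.
\item $X$ is a Hilbert space and $k=1$.
\item $X$ is finite dimensional or a separable Hilbert space, and $k=\infty$.
\item $X=c_0(\Gamma)$ for some set $\Gamma$, and $k=\infty$.
\end{enumerate}
\end{proposition}

Thus Theorem \ref{main}, with $K=\lip(u_0,\overline\Omega)$, contains Theorems 1.2, 1.3 and 1.4 of \cite{DM}.

\medskip

The original proof begins with a Perron-type construction, iterated along an exhaustion, which replaces $u_0$ by a function whose Lipschitz constant is less than $K$ on each bounded set. The room so gained absorbs the errors of a second construction, based on smooth Lipschitz partitions of unity and on estimates of local Lipschitz constants. We use neither construction. We express the two conditions on the values of $v$ as a pair of inequalities $a\leq v\leq b$, and we enforce them by smooth truncations. A truncation only forms convex combinations of derivatives, so there is no error in the Lipschitz constant to absorb.

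The idea of using smooth maxima to turn approximations on bounded sets into a locally stationary sequence is taken from D. Azagra's work on convex functions \cite[Theorem 2]{Azagra}; see also \cite{AM}. What we add is a two-sided version, whose barriers are convex combinations of $a$ and $b$ and are therefore allowed to touch. The resulting statement, Theorem \ref{insertion}, is similar in form to Ilmanen's insertion lemma (see \cite{FZ}) and to the smoothing of subsolutions off the Aubry set in weak KAM theory (see \cite{BZ}). Those results are not used here.

\medskip

For completeness, we also recover the application to the Eikonal equation given in \cite[Theorem 1.6]{DM}.

\begin{theorem}\label{eikonal}
Assume that $2\leq\dim X<\infty$. Let $\Omega\subset X$ be open, let $u_0:\overline\Omega\to\R$ be $1$-Lipschitz with $\lip(u_0,\partial\Omega)<1$, and let $\varepsilon>0$. Then some $1$-Lipschitz function $w:\overline\Omega\to\R$ is differentiable at every point of $\Omega$ and satisfies
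$$
\|Dw\|_*=1\quad\text{a.e. on }\Omega,\qquad w=u_0\quad\text{on }\partial\Omega,\qquad |w-u_0|\leq\varepsilon\quad\text{on }\overline\Omega.
$$
\end{theorem}

The note is arranged as follows. Section \ref{sectioninsertion} contains the insertion theorem. From it we deduce Theorem \ref{main} in Section \ref{sectionmain}, where we also check Proposition \ref{spaces}. Section \ref{sectioneikonal} derives Theorem \ref{eikonal}, and Section \ref{sectionlimit} records what the proof gives when $\lip(u_0,\partial\Omega)=K$.

\section{Insertion of smooth Lipschitz functions}\label{sectioninsertion}

In this section $X$ has property \eqref{P}. Our goal is the following result.

\begin{theorem}\label{insertion}
Let $a,b:X\to\R$ be $1$-Lipschitz functions with $a\leq b$. There is a $1$-Lipschitz function $v:X\to\R$ with $a\leq v\leq b$ which is of class $C^k$ on the open set $\{a<b\}$.
\end{theorem}

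We first show that a function in $\Sk$ can be pushed almost between $a$ and $b$, without being moved at the points where it already lies between them.

\begin{lemma}\label{truncation}
Let $a\leq b$ be $1$-Lipschitz functions on $X$, let $B\subset X$ be bounded and let $\delta>0$. For every $u\in\Sk$ there is $\tilde u\in\Sk$ such that
\begin{enumerate}
\item $a-\delta\leq\tilde u\leq b+\delta$ on $B$;
\item $\tilde u(x)=u(x)$ whenever $x\in B$ and $a(x)\leq u(x)\leq b(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Approximating $a-\delta/4$ and $b+\delta/4$ within $\delta/4$, we find $p,q\in\Sk$ with
$$
a-\delta/2\leq p\leq a\leq b\leq q\leq b+\delta/2\quad\text{on }B.
$$
Take $\varphi\in C^\infty(\R)$ with $0\leq\varphi'\leq1$, $\varphi=0$ on $(-\infty,0]$ and $\varphi'=1$ on $[\delta/2,\infty)$. Then $t-\delta/2\leq\varphi(t)\leq\max\{t,0\}$ for all $t$. Define
$$
h=u-\varphi(u-q),\qquad \tilde u=h+\varphi(p-h).
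$$
These functions are of class $C^k$. At each point of $X$, $Dh$ is a convex combination of $Du$ and $Dq$, and $D\tilde u$ is a convex combination of $Dh$ and $Dp$. Hence $\tilde u\in\Sk$. The bounds on $\varphi$ give $h\leq q+\delta/2$ and $p-\delta/2\leq\tilde u\leq\max\{p,h\}$, from which (1) follows. At a point $x$ as in (2) we have $p(x)\leq u(x)\leq q(x)$, so $\tilde u(x)=h(x)=u(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{insertion}]
For $n\geq1$ put
$$
a_n=a+2^{-n}(b-a),\qquad b_n=b-2^{-n}(b-a).
$$
These are convex combinations of $a$ and $b$, so they are $1$-Lipschitz, and $a\leq a_n\leq b_n\leq b$. Start from $v_0=0$, and let $v_n\in\Sk$ be obtained from $v_{n-1}$ by Lemma \ref{truncation}, applied with $a_n$, $b_n$, $B=B(0,n)$ and $\delta=4^{-n}$. Thus
\begin{equation}\label{bounds}
a_n-4^{-n}\leq v_n\leq b_n+4^{-n}\quad\text{on }B(0,n).
\end{equation}
The open sets
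$$
U_n=\{x\in X:\ \|x\|<n,\ b(x)-a(x)>2^{1-n}\}
$$
increase to $\{a<b\}$. On $U_n$ the barriers recede by more than the error in \eqref{bounds}:
$$
a_n-a_{n+1}=b_{n+1}-b_n=2^{-n-1}(b-a)>4^{-n}.
$$
Hence $a_{n+1}\leq v_n\leq b_{n+1}$ on $U_n$, and part (2) of the lemma gives $v_{n+1}=v_n$ on $U_n$. It follows that $v_j=v_n$ on $U_n$ for all $j\geq n$. At a point where $a(x)=b(x)$, \eqref{bounds} shows that $v_n(x)\to a(x)$.

So $v=\lim_n v_n$ exists everywhere. It is $1$-Lipschitz as a pointwise limit of $1$-Lipschitz functions, it satisfies $a\leq v\leq b$ by \eqref{bounds}, and on each $U_n$ it equals the $C^k$ function $v_n$.
\end{proof}

\section{Approximation with fixed boundary values: Proof of Theorem \ref{main}}\label{sectionmain}

It remains to choose $a$ and $b$. We use McShane's formulas \cite{McShane} for the extremal Lipschitz extensions.

\begin{proof}[Proof of Theorem \ref{main}]
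Since $K>0$, we may assume that $K=1$. Extend $u_0$ to a $1$-Lipschitz function on $X$, still called $u_0$. If $\partial\Omega=\emptyset$, apply Theorem \ref{insertion} to $u_0-\varepsilon$ and $u_0+\varepsilon$. Otherwise define, for $x\in X$,
\begin{equation}\label{extremal}
m(x)=\sup_{z\in\partial\Omega}\{u_0(z)-\|x-z\|\},\qquad
M(x)=\inf_{y\in\partial\Omega}\{u_0(y)+\|x-y\|\}.
\end{equation}
These functions are $1$-Lipschitz, and $m\leq u_0\leq M$ with equalities on $\partial\Omega$. Let $\lambda=\lip(u_0,\partial\Omega)<1$. For $y,z\in\partial\Omega$ we have $u_0(y)-u_0(z)\geq-\lambda(\|x-y\|+\|x-z\|)$, and therefore
\begin{equation}\label{gap}
M(x)-m(x)\geq2(1-\lambda)\dist(x,\partial\Omega)>0,\qquad x\in\Omega.
\end{equation}
The $1$-Lipschitz functions
$$
a=\max\{m,u_0-\varepsilon\},\qquad b=\min\{M,u_0+\varepsilon\}
$$
satisfy $a\leq u_0\leq b$, with equalities on $\partial\Omega$. Wherever $m<M$, we have $m<u_0$ or $u_0<M$, hence $a<u_0$ or $u_0<b$. In particular $a<b$ on $\Omega$, and the function $v$ given by Theorem \ref{insertion} has all the required properties.
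\end{proof}

We turn to Proposition \ref{spaces}. Because \eqref{P} concerns only bounded sets, a small excess in the Lipschitz constant can be removed by scaling.

\begin{claim}\label{scaling}
Suppose that for every bounded $1$-Lipschitz $f:X\to\R$ and every $\eta>0$ there is a $(1+\eta)$-Lipschitz $g\in C^k(X)$ with $|f-g|\leq\eta$. Then $X$ has property \eqref{P}.
\end{claim}

\begin{proof}
Let $f$ be $1$-Lipschitz, let $B$ be bounded, and choose $R>0$ with $|f|\leq R$ on $B$. Replacing $f$ by $\max\{-R,\min\{f,R\}\}$, we may assume that $|f|\leq R$ on $X$. With $g$ as in the statement, $g/(1+\eta)$ belongs to $\Sk$ and differs from $f$ by at most $\eta(1+R)$.
\end{proof}

In case (1) of Proposition \ref{spaces}, if $f$ is $1$-Lipschitz then $g$ is $(1+\eta)$-Lipschitz on every ball, hence on $X$, and the claim applies. The other cases rest on the same classical regularizations as in \cite{DM}, but we need only their global Lipschitz bounds.

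\subsection{Finite dimensional spaces and Hilbert spaces}

Let $f:X\to\R$ be bounded and $1$-Lipschitz. If $\dim X<\infty$, the convolution of $f$ with a $C^\infty$ probability density supported in $B(0,\eta)$ belongs to $\mathcal S_\infty$ and is within $\eta$ of $f$.

If $X$ is a Hilbert space, the theorem of Lasry and Lions \cite{LL} for bounded uniformly continuous functions says that the functions
$$
f_s(x)=\sup_{z\in X}\inf_{y\in X}\Big\{f(x+y+z)+\frac{\|y\|^2}{2s}-\frac{\|z\|^2}{s}\Big\},\qquad s>0,
$$
are of class $C^1$ and converge uniformly to $f$ as $s\to0$. They are $1$-Lipschitz because the expression in braces is $1$-Lipschitz in $x$. If $X$ is also separable, the theorem of Moulis \cite[Theorem 1]{Moulis} gives, for every $h\in C^1(X)$ and $\delta>0$, a function $g\in C^\infty(X)$ with $|g-h|\leq\delta$ and $\|Dg-Dh\|_*\leq\delta$ on $X$. We apply it with $\delta=\eta/2$ and $h=f_s$, where $|f_s-f|\leq\eta/2$. By Claim \ref{scaling}, cases (2) and (3) follow.

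\subsection{The case of $c_0(\Gamma)$}

Case (4) is due to H\'ajek and Johanis \cite{HJ}; here is their construction in the form we need. Let $f$ be $1$-Lipschitz, let $\theta$ be a $C^\infty$ probability density supported in $[-\eta,\eta]$, and let $\tau(t)=\sign(t)\max\{|t|-2\eta,0\}$. Denote the unit vectors by $e_\gamma$. For a finite set $F\subset\Gamma$, the function
$$
g_F(x)=\int_{\R^F}f\Big(\sum_{\gamma\in F}\tau(x_\gamma-t_\gamma)e_\gamma\Big)\prod_{\gamma\in F}\theta(t_\gamma)\,dt
$$
is a mollification of a $1$-Lipschitz function of finitely many coordinates, so $g_F\in\mathcal S_\infty$. On the open set $V_F=\{x:\sup_{\gamma\notin F}|x_\gamma|<\eta\}$ we have $|g_F-f|\leq3\eta$, because $|\tau(t)-t|\leq2\eta$. On this set we also have $g_H=g_F$ for every finite $H\supset F$, because $\tau=0$ on $[-2\eta,2\eta]$. Any two points of $c_0(\Gamma)$ lie in a common $V_F$. Hence setting $g=g_F$ on $V_F$ defines a function $g\in\mathcal S_\infty$ with $|g-f|\leq3\eta$. This finishes the proof of Proposition \ref{spaces}.

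\section{Application to the Eikonal equation}\label{sectioneikonal}

As in \cite{DM}, we add to the smooth approximation a correction supplied by a theorem of Deville and Jaramillo. We use the following special case of \cite[Theorem 3.1]{DJ}.

\begin{theorem}[Deville--Jaramillo]\label{DJ}
Let $U\subset\R^d$ be open, $d\geq2$, and let $H:U\times(\R^d)^*\to\R$ be continuous. Suppose that $H(x,0)\leq0$ for all $x\in U$, and that $H(x,\xi)>0$ for all $x\in U$ and all $\xi$ outside a fixed bounded set. Then there is a differentiable function $u:\R^d\to[0,\infty)$, vanishing outside $U$, such that $H(x,Du(x))\leq0$ for every $x\in U$, with equality almost everywhere on $U$.
\end{theorem}

The correction is kept small by making it vanish on a fine grid, an idea also taken from \cite{DM}.

\begin{proof}[Proof of Theorem \ref{eikonal}]
Identify $X$ linearly with $\R^d$. Let $v:X\to\R$ be given by Theorem \ref{main} with $K=1$, $k=\infty$ and error $\varepsilon/2$. Let $G$ be the closed null set of points having at least one coordinate in $\rho\mathbb Z$, where $\rho>0$ is so small that $\dist(\cdot,G)\leq\varepsilon/4$. Apply Theorem \ref{DJ} to
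$$
U=\Omega\setminus G,\qquad H(x,\xi)=\|\xi+Dv(x)\|_*-1,
$$
and put $w=v+u$. Outside $U$ the function $u$ attains its minimum, so $Du=0$ there. Consequently $\|Dw\|_*\leq1$ on $\Omega$, with equality almost everywhere, and $\|Du\|_*\leq2$ on $X$. The latter bound gives $0\leq u\leq2\dist(\cdot,G)\leq\varepsilon/2$, so $|w-u_0|\leq\varepsilon$ on $\overline\Omega$. Moreover $w=v$ outside $\Omega$, and in particular $w=u_0$ on $\partial\Omega$.

Finally, we check that $|w(x)-w(y)|\leq\|x-y\|$. If the open segment $(x,y)$ lies in $\Omega$, this follows from the mean value theorem. If not, cut $[x,y]$ at its first and last points $x'$, $y'$ outside $\Omega$. The previous case applies to $[x,x']$ and $[y',y]$, while $|w(x')-w(y')|=|v(x')-v(y')|\leq\|x'-y'\|$. Adding the three estimates completes the proof.
\end{proof}

\section{The case of equal constants}\label{sectionlimit}

After the normalization $K=1$, the hypothesis on $\lip(u_0,\partial\Omega)$ entered the proof of Theorem \ref{main} only through \eqref{gap}. Without it, the same proof yields the following.

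\begin{proposition}\label{limit}
Assume that $X$ has property \eqref{P}. Let $\Omega\subset X$ be open with $\partial\Omega\neq\emptyset$, let $u_0:\overline\Omega\to\R$ be $1$-Lipschitz, and define $m$ and $M$ by \eqref{extremal}. For every $\varepsilon>0$ there is a $1$-Lipschitz function $v:X\to\R$, of class $C^k$ on $\{m<M\}$, with $v=u_0$ on $\partial\Omega$ and $|v-u_0|\leq\varepsilon$ on $\overline\Omega$.
\end{proposition}

On the remaining set $\{m=M\}$ there is no freedom, since every $1$-Lipschitz extension of the boundary values lies between $m$ and $M$. This is the obstruction in \cite[Example 5.2]{DM}, where $m(t,0)=M(t,0)=|t|$ for $|t|\leq1$. On the other hand, equality of the two Lipschitz constants need not be an obstruction.

\begin{example}
Suppose in addition that $\partial\Omega$ is compact and that $|u_0(y)-u_0(z)|<\|y-z\|$ for all distinct $y,z\in\partial\Omega$. For $x\in\Omega$ the extrema in \eqref{extremal} are attained at some $y,z\in\partial\Omega$, and
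$$
M(x)-m(x)=u_0(y)-u_0(z)+\|x-y\|+\|x-z\|>0,
$$
whether or not $y=z$. So $v$ is of class $C^k$ on all of $\Omega$. This applies to the Euclidean unit disc with boundary values $u_0(y_1,y_2)=\sin y_1$, for which $\lip(u_0,\partial\Omega)=1$.
\end{example}

\end{document}
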